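\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[width=5.65in,height=8.0in,centering]{geometry}
\usepackage[mathscr]{euscript}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\setlist[enumerate]{label=\textnormal{(\alph*)}}

\newcommand{\kk}{\Bbbk}
\newcommand{\A}{\mathscr{A}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frq}{\mathfrak{q}}
\newcommand{\Wsp}{W_{\mathrm{sp}}}
\newcommand{\Wgen}{W_{\mathrm{gen}}}
\DeclareMathOperator{\der}{Der}
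\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\begin{abstract}
Denham and Steiner showed that the minimal primes of the ideal of pairs of a matroid realization correspond to the cyclic flats. We give an explicit primary decomposition of this ideal, indexed by intervals in the lattice of cyclic flats. When the rank or corank is at most three, we show that the matroid determines the embedded primes, and we list them. This range is sharp: in rank four the embedded primes can depend on the characteristic, and from rank five on they can depend on the realization over any fixed infinite field. The same construction gives a negative answer to a question of Denham and Steiner about logarithmic derivations.
\end{abstract}

\title{Embedded primes of the ideal of pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
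\setcounter{tocdepth}{2}
\maketitle
\tableofcontents

\section{Introduction}

A recurring problem about hyperplane arrangements is to decide how much of their commutative algebra can be read from the matroid. This article takes up that problem for the primary decomposition of an ideal which treats an arrangement and its dual on an equal footing.

Let $W\subseteq\kk^E$ be a linear realization of a matroid $\M$ of rank $r$ on a set $E$ of $n$ elements. Write $f_i$ and $g_i$ for the restrictions of the $i$th coordinate to $W$ and to $W^\perp$. The \emph{ideal of pairs} is
\[
\fra=(f_ig_i : i\in E)\subseteq S=\kk[W\times W^\perp].
\]
Denham and Steiner \cite{DSt21} introduced $\fra$ and showed that the logarithmic derivations of both arrangements occur among its syzygies. Their main result \cite[Thm.~3.2.4]{DSt21} says that the minimal primes of $\fra$ correspond to the cyclic flats of $\M$, that the corresponding primary components are prime, and that every associated prime comes from a pair consisting of a flat and a dual flat which together cover $E$. They found the embedded primes for uniform matroids and in some computer examples, and left the general case open. They also asked \cite[Question~3.2.16]{DSt21} for the embedded primes of the slice $(S/\fra)_{(\cdot,1)}$, and whether the matroid determines them. We know of no later work on the embedded primes of $\fra$.

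There are reasons for caution here. The degrees of logarithmic derivations are not combinatorial \cite{Zie89,DP26b}, and freeness can depend on the characteristic \cite{Zie90}. Terao's conjecture, that freeness over a fixed field is combinatorial, is open over $\mathbb{C}$ and has recently been disproved over $\mathbb{F}_{121}$ \cite{Tsu26}.

\subsection{Organization and main results}

After some preparation in \S\ref{sec:prelim}, we prove our main result in \S\ref{ss:primary}. For cyclic flats $X\subsetneq Y$, let $\rho$ and $\nu$ be the rank and corank of the minor $(\M|Y)/X$. The ideal
\[
\fra+(f_i:i\in X)+(g_i:i\notin Y)+(f_i:i\in Y)^{\nu}+(g_i:i\notin X)^{\rho}
\]
is primary, and for every realization over every field, $\fra$ is the intersection of these ideals with its minimal primes (Theorem~\ref{thm:main}). Neither exponent can be lowered in general. The component indexed by $X\subsetneq Y$ is needed exactly when the ideal of pairs of the minor has an embedded prime at the origin.

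In \S\ref{ss:flags} we give a combinatorial condition, in any rank, which forces such a prime. In \S\ref{ss:lines} and \S\ref{ss:rank3} we find a necessary and sufficient condition in rank at most three (Theorem~\ref{thm:rank3}). Thus, when $\min(r,n-r)\le3$, the associated primes of $\fra$ are given by an explicit rule that involves only the matroid, and not the field or the realization.

One would like such a rule for all matroids. In \S\ref{sec:dep} we prove that there is none, and that three is the exact threshold. The rank-$4$ matroid $\M(K_{3,3})^\perp$ has a radical ideal of pairs if and only if the characteristic is not $2$ (Theorem~\ref{thm:K33}). Over any infinite field and in each rank $r\geq5$, two realizations of one matroid can have different embedded primes (Theorem~\ref{thm:fixed}). We do not settle the one remaining case, rank four over a fixed field. For the slice, however, rank four suffices, and this answers the question of Denham and Steiner in the negative (Theorem~\ref{thm:slice}). No proof relies on a computer calculation.

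\section{Preliminaries}\label{sec:prelim}

We follow \cite{Oxl11} for matroids and \cite{OT92} for arrangements. The \emph{points} and \emph{lines} of a matroid are its flats of rank $1$ and $2$. A set is \emph{cyclic} if it is a union of circuits, that is, if its complement is a flat of $\M^\perp$. In \S\ref{ss:rings} we introduce the modules to be studied, and in \S\ref{ss:minors} we follow them through matroid operations. The lemma in \S\ref{ss:reg} will supply the exponents in the primary decomposition.

\subsection{Rings and modules}\label{ss:rings}

Put $R=\kk[W]$ and $R^\perp=\kk[W^\perp]$. We bigrade $S=R\otimes R^\perp$ by $\deg f_i=(1,0)$ and $\deg g_i=(0,1)$. Note that $\sum_if_ig_i=0$, and that rescaling the coordinates of $\kk^E$ does not change $\fra$. We will use the following notation:
\begin{itemize}
\item $P_X=(f_i:i\in X)$ and $P^\perp_X=(g_i:i\in X)$ for $X\subseteq E$, and $\frm=P_E+P_E^\perp$;
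\item $Q=Q(W)=S/\fra$, and $\Gamma=\Gamma(W)=H^0_{\frm}(Q)$;
\item $N=N(W)=Q_{(\cdot,1)}$, a graded $R$-module, and $T=T(W)=H^0_{P_E}(N)$.
\end{itemize}
So $\frm$ is associated to $Q$ if and only if $\Gamma\ne0$. If $E=\emptyset$, then $\Gamma=\kk$. Exchanging $W$ and $W^\perp$ only transposes the bigrading of $Q$.

The linear relations among the $g_i$ are given by the vectors of $W$. Hence $(h_i)\mapsto\sum h_ig_i$ induces an isomorphism
\begin{equation}\label{eq:N}
\coker\Bigl(\der(R)\xrightarrow{\ \theta\mapsto(\theta(f_i))\ }\bigoplus_{i\in E}R/(f_i)\Bigr)\cong N .
\end{equation}
If $\M$ is loopless and $\A$ is the arrangement defined by the $f_i$, there is also an exact sequence \cite[\S3.1]{DSt21}
\begin{equation}\label{eq:four}
0\to\der(\A)(-1)\to R(-1)^n\to R^{n-r}\to N\to0 .
\end{equation}
By the Auslander--Buchsbaum formula, for $r\geq3$ we have $T\neq0$ if and only if $\pdim\der(\A)=r-2$.

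\begin{lemma}\label{lem:U2m}
If $\M=U_{2,m}$, then $\dim N_a=\max(m-2-a,0)$ for $a\geq0$. In particular, $N$ has length $\binom{m-1}{2}$.
\end{lemma}
\begin{proof}
At a nonzero point of $W$ at most one $f_i$ vanishes, so $N$ has finite length. Since $\sum f_ig_i=0$, it has a presentation $R(-1)^{m-1}\to R^{m-2}$. The kernel of this map is free of rank one, and it is $R(1-m)$ because the Hilbert polynomial of $N$ is zero. The formula follows.
\end{proof}

\subsection{Minors and extensions}\label{ss:minors}

For $X\subseteq Y\subseteq E$, let $W[X,Y]$ be the projection to $\kk^{Y\setminus X}$ of the space of vectors in $W$ that vanish on $X$. It realizes $(\M|Y)/X$, and its orthogonal complement is the projection of the space of vectors in $W^\perp$ supported on $Y$. Splitting these two projections gives
\begin{equation}\label{eq:minor}
Q/(P_X+P^\perp_{E\setminus Y})\cong Q(W[X,Y])[t_1,\dots,t_d],\qquad d=(r-\rk Y)+(|X|-\rk X),
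\end{equation}
compatibly with $f_i$ and $g_i$ for $i\in Y\setminus X$. We write $W|Y$, $W/e$ and $W\setminus e$ for the usual special cases.

If $e$ is not a loop, then $Q/f_eQ=Q(W/e)$, and so $g_eQ$ is a cyclic $Q(W/e)$-module. If $e$ is not a coloop, then $Q/g_eQ=Q(W\setminus e)$. If $e$ is a loop or a coloop, then $Q$ is a polynomial ring in $g_e$ or $f_e$ over a subring, and so $\Gamma=0$.

The \emph{series extension} of $W$ at $e$ replaces $f_e$ by the two forms $s$ and $f_e-s$ on $W\oplus\kk$, where $s$ is a new variable. Both new dual forms equal $g_e$, so the new ring is $Q[s]/(sg_e)$. Dually, the \emph{parallel extension} at $e$ has ring $Q[t]/(tf_e)$, where $t$ is the dual form of the new element. Up to rescaling, every realization with a series or parallel pair arises in this way.

\begin{lemma}\label{lem:ext}
Let $W'$ be obtained from $W$ by one or more parallel extensions at each $i\in I$ and one or more series extensions at each $j\in J$, where $I\cap J=\emptyset$. Then
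\[
\Gamma(W')=\Gamma(W)\cap\bigcap_{i\in I}f_iQ\cap\bigcap_{j\in J}g_jQ .
\]
If $I=\emptyset$, then also $T(W')=T(W)\cap\bigcap_{j\in J}Rg_j$.
\end{lemma}
\begin{proof}
We have $Q(W')=Q[t_1,\dots,t_k]/(t_1\ell_1,\dots,t_k\ell_k)$, where the $\ell$'s run through the indicated linear forms. This ring is the direct sum over $\alpha\in\mathbb{N}^k$ of the modules $t^\alpha Q/(\ell_p:\alpha_p>0)$, and its torsion is $\mathbb{N}^k$-graded. The variable $t_p$ acts injectively on the summands with $\alpha_p>0$, so all torsion lies in the summand $Q$. An element of $Q$ is killed by a power of $t_p$ if and only if it lies in $\ell_pQ$. For series extensions the new variables have bidegree $(1,0)$, and the same argument applies to the slice.
\end{proof}

\subsection{Regularity by approximation}\label{ss:reg}

The next lemma is a case of the approximation method of Derksen and Sidman \cite{DS04}. Its proof is the argument that Conca and Herzog \cite{CH03} used for products of linear ideals.

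\begin{lemma}\label{lem:approx}
Let $B$ be a standard graded polynomial ring and $V$ a finitely generated graded $B$-module, generated in degrees at most $d+1$. Suppose that $\ell_1,\dots,\ell_k$ span $B_1$, and that $K_i\subseteq V$ are graded submodules with $\ell_iK_i=0$ and $\reg(V/K_i)\le d$. Then $\reg V\le d+1$.
\end{lemma}
\begin{proof}
We may assume that $\kk$ is infinite. We induct on $\dim B_1$, the case $B=\kk$ being clear. Write $H^0$ for $H^0_{B_+}$. A general linear form $x$ has an annihilator of finite length in $V$ and in each $V/K_i$. For any of these modules $V'$, we then have $\reg V'=\max(\reg H^0(V'),\reg V'/xV')$ by \cite[Prop.~1.2]{CH03}. So the hypotheses pass to $V/xV$, and $\reg V/xV\le d+1$ by induction.

It remains to show that any $u\in H^0(V)$ of degree at least $d+2$ is zero. Its image in $V/xV$ vanishes, so $u=xu'$, and $u'\in H^0(V)$ by the choice of $x$. Since $\deg u'>d$, the image of $u'$ in each $V/K_i$ vanishes. Then every $\ell_i$ kills $u'$, and so $u=0$.
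\end{proof}

\section{Associated primes}\label{sec:ass}

We first reduce the primary decomposition of $\fra$ to the question of whether $\Gamma$ vanishes for certain minors. The rest of the section is devoted to that question.

\subsection{A primary decomposition of \texorpdfstring{$\fra$}{the ideal of pairs}}\label{ss:primary}

We begin by bounding the degrees in which $\Gamma$ can live. For the slice, this is closely related to Saito's bound on the regularity of $\der(\A)$ \cite[Prop.~1.3]{Sai19}.

\begin{proposition}\label{prop:box}
If $r\geq1$, then each $R^\perp$-module $Q_{(a,\cdot)}$ has regularity at most $r-1$. Consequently, if $E\ne\emptyset$, then $\Gamma_{(a,b)}=0$ unless
\[
1\le a\le n-r-1\quad\text{and}\quad 1\le b\le r-1 .
\]
\end{proposition}
\begin{proof}
A loop only adjoins a variable, so we may assume that there are none. The module $V=Q_{(a,\cdot)}$ is generated in degree $0$. If $r=1$, then $V$ is $R^\perp$ for $a=0$ and $\kk$ for $a>0$. For $r\geq2$, let $K_e=(f_eQ)_{(a,\cdot)}$. Then $g_eK_e=0$, and $V/K_e=Q(W/e)_{(a,\cdot)}$ has regularity at most $r-2$ by induction on $r$. Lemma~\ref{lem:approx} gives the first claim.

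For the second, we may assume $0<r<n$, since otherwise $\M$ has a loop or coloop. As $\Gamma_{(a,\cdot)}$ is a submodule of $Q_{(a,\cdot)}$ of finite length, it vanishes in degrees $b\geq r$. It vanishes for $b=0$ because $Q_{(\cdot,0)}=R$. The bounds on $a$ follow by duality.
\end{proof}

For cyclic flats $X\subseteq Y$, let
\[
\frp_{[X,Y]}=P_Y+P^\perp_{E\setminus X}.
\]
Put $\frq_{[X,X]}=\frp_{[X,X]}$. For $X\subsetneq Y$, let $\rho=\rk Y-\rk X$ and $\nu=|Y\setminus X|-\rho$, both of which are positive, and put
\[
\frq_{[X,Y]}=\fra+P_X+P^\perp_{E\setminus Y}+(P_Y)^\nu+(P^\perp_{E\setminus X})^\rho .
\]

\begin{theorem}\label{thm:main}
Let $W$ be a realization of a matroid $\M$ over any field.
\begin{enumerate}
\item The associated primes of $S/\fra$ are the $\frp_{[X,Y]}$ for which $X\subseteq Y$ are cyclic flats with $\Gamma(W[X,Y])\ne0$. This condition always holds if $X=Y$. If $X\ne Y$, it requires $\rho\geq2$ and $\nu\geq2$, and the prime is embedded.
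\item Each $\frq_{[X,Y]}$ is $\frp_{[X,Y]}$-primary, and
\[
\fra=\bigcap_{X\subseteq Y}\frq_{[X,Y]},
\]
where $X$ and $Y$ range over the cyclic flats.
\item Keeping only the terms with $\Gamma(W[X,Y])\neq0$ gives a minimal primary decomposition of $\fra$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Let $\frp$ be any prime containing $\fra$. Put $X=\{i:g_i\notin\frp\}$ and $Y=\{i:f_i\in\frp\}$. Then $X\subseteq Y$, the set $X$ is cyclic, and $Y$ is a flat. In $Q_\frp$ we have $f_i=0$ for $i\in X$ and $g_i=0$ for $i\notin Y$. So by \eqref{eq:minor},
\begin{equation}\label{eq:local}
Q_\frp\cong Q'[t]_\frp,\qquad\text{where } Q'=Q(W[X,Y]) .
\end{equation}
Here $\frp$ contains the homogeneous maximal ideal $\frm'$ of $Q'$. The associated primes of $Q'[t]$ are extended from those of $Q'$. Hence $\frp$ is associated to $Q$ if and only if $\frp=\frm'[t]$ and $\Gamma(W[X,Y])\neq0$.

In that case $(\M|Y)/X$ has no loops or coloops. It follows that $X$ is a flat and that $Y$ is cyclic, and $\frp=\frp_{[X,Y]}$. Conversely, for cyclic flats $X\subseteq Y$, the recipe above recovers $X$ and $Y$ from $\frp_{[X,Y]}$. In particular, these primes are distinct. The remaining claims follow from Proposition~\ref{prop:box} and the inclusion $\frp_{[X,X]}\subseteq\frp_{[X,Y]}$.

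(b) and (c) By \eqref{eq:minor}, we have $S/\frq_{[X,Y]}\cong(Q'/Z)[t]$. Here $Z=0$ if $X=Y$. Otherwise, $Z$ is the sum of the graded pieces $Q'_{(a,b)}$ with $a\geq\nu$ or $b\geq\rho$. The ring $Q'/Z$ is Artinian and local, so $\frq_{[X,Y]}$ is primary to $\frp_{[X,Y]}$. By Proposition~\ref{prop:box}, the module $\Gamma'=\Gamma(W[X,Y])$ meets $Z$ trivially.

Let $K\subseteq Q$ be the image of the intersection of the terms kept in (c). Suppose $K\ne0$, and let $\frp$ be an associated prime of $K$. By (a), $\frp=\frp_{[X,Y]}$ for one of these terms. Then $K_\frp$ contains a nonzero element of the $\frp$-torsion of $Q_\frp$, which is $\Gamma'[t]_\frp$ by \eqref{eq:local}. But $\Gamma'[t]_\frp$ injects into $(S/\frq_{[X,Y]})_\frp$, while $K_\frp$ maps to zero. So $K=0$. This decomposition is minimal by (a), and (b) follows because every $\frq_{[X,Y]}$ contains $\fra$.
\end{proof}

\begin{example}
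The exponents are optimal. Let $\M=U_{r,n}$ with $2\le r\le n-2$, so that the cyclic flats are $\emptyset$ and $E$. Since $n-1$ elements generate $\fra$,
\[
\dim Q_{(n-r-1,1)}\geq(n-r)\binom{n-2}{r-1}-(n-1)\binom{n-3}{r-1}=\binom{n-3}{r-2}>0 .
\]
If $\nu=n-r$ were lowered, then all three components would contain $S_{(n-r-1,1)}$, which $\fra$ does not. The same holds for $\rho$ by duality.
\end{example}

\subsection{Flags of flats}\label{ss:flags}

Here we construct elements of $\Gamma$. Let $\M$ be loopless with $r\geq2$, and let $\F$ be a complete flag of flats $\emptyset=F_0\subset\dots\subset F_r=E$. Choose a basis $\varphi_1,\dots,\varphi_r$ of $W^*$ such that $P_{F_j}=(\varphi_1,\dots,\varphi_j)$ for each $j$. For $i\in F_j\setminus F_{j-1}$, let $c_i\neq0$ be the coefficient of $\varphi_j$ in $f_i$. Define
\[
\gamma_j=\sum_{i\in F_j\setminus F_{j-1}}c_ig_i,\qquad u_\F=\gamma_1\cdots\gamma_{r-1}\varphi_r\in Q_{(1,r-1)} .
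\]

\begin{proposition}\label{prop:flag}
The element $u_\F$ lies in $\Gamma$.
\end{proposition}
\begin{proof}
Let $G_j$ be the span of the $g_i$ with $i\in F_j\setminus F_{j-1}$. In $Q$ we have $G_j\varphi_j\subseteq G_j\cdot(\varphi_1,\dots,\varphi_{j-1})$. By induction on $j$,
\begin{equation}\label{eq:G}
G_1\cdots G_j\,\varphi_k=0\quad\text{for } k\le j .
\end{equation}
Taking the coefficient of $\varphi_j$ in $\sum f_ig_i=0$ shows that $\gamma_j\in G_{j+1}+\dots+G_r$.

For $0\le j\le r-1$, let $V_j=G_1\cdots G_j\,\gamma_{j+1}\cdots\gamma_{r-1}\varphi_r$. We claim that $G_kV_j=0$ for $k>j$. For $j=r-1$ this is \eqref{eq:G}. Assume the claim for $j+1$. Since $V_j\subseteq V_{j+1}$, only $k=j+1$ needs an argument, and
\[
G_{j+1}V_j=\gamma_{j+1}V_{j+1}\subseteq(G_{j+2}+\dots+G_r)V_{j+1}=0 .
\]
The case $j=0$ says that every $g_i$ kills $u_\F$. By \eqref{eq:G}, so do $\varphi_1,\dots,\varphi_{r-1}$.

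Now let $\frp\neq\frm$ be a prime containing all of these forms. Then $f_i\notin\frp$ for $i\notin F_{r-1}$, so $G_r$ vanishes in $Q_\frp$. Hence $\gamma_{r-1}$ and $u_\F$ vanish there too, and $u_\F$ is supported only at $\frm$.
\end{proof}

Let $R_6$ denote the rank-$3$ matroid consisting of two disjoint three-point lines.

\begin{lemma}\label{lem:nonzero}
Let $I\subseteq E$, and let $\varphi\in W^*$ lie outside the span of $\{f_i:i\in I\}$. Write $g_I=\prod_{i\in I}g_i$.
\begin{enumerate}
\item If $\M=U_{r,r+2}$ with $r\geq1$ and $|I|=r-1$, then $\varphi g_I$ is nonzero and spans $Q_{(1,r-1)}$.
\item If $\M=R_6$ and $I$ consists of one element from each three-point line, then $\varphi g_I\neq0$ in $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The case $r=1$ is clear, so let $r\geq2$ and $e\in I$. We have $\dim Q_{(1,r-1)}\geq r^2-(r+1)(r-1)=1$. The dual forms of $U_{r,r+1}$ are all proportional, so $Q(W\setminus e)_{(1,r-1)}=0$. Therefore $Q_{(1,r-1)}=g_e\cdot Q(W/e)_{(1,r-2)}$, and we conclude by induction.

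(b) After rescaling, the forms are $\xi,\ x+\xi,\ x+\lambda\xi$ and $\xi',\ x+\xi',\ x+\lambda'\xi'$, with $\lambda,\lambda'\ne0,1$, where $I$ indexes $\xi$ and $\xi'$. Let $\eta,\eta'$ be the dual forms indexed by $I$. Let $y$ be the sum of the other two dual forms on the first line; the corresponding sum on the second line is $-y$. On the first line, the dual forms are $\eta$, $(\eta+\lambda y)/(\lambda-1)$ and $(\eta+y)/(1-\lambda)$, and similarly on the second. Multiplying out gives
\[
\fra=(xy,\ \xi\eta,\ \xi'\eta',\ x\eta+\lambda\xi y,\ x\eta'-\lambda'\xi'y).
\]
Consider the functional on $S_{(1,2)}$ with values $1$, $-1/\lambda$, $1/\lambda'$ on $x\eta\eta'$, $\xi y\eta'$, $\xi'y\eta$, and $0$ on all other monomials. It vanishes on $\fra_{(1,2)}$. So $x\eta\eta'\neq0$ in $Q$, and $\varphi g_I$ is a nonzero multiple of this element.
\end{proof}

\begin{theorem}\label{thm:restr}
Let $\M$ be loopless of rank $r\geq2$. If $\M$ has a spanning restriction $\M|Z$ isomorphic to $U_{r,r+2}$ or $R_6$, then $\Gamma\ne0$.
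\end{theorem}
\begin{proof}
Choose $I=\{i_1,\dots,i_{r-1}\}\subseteq Z$ as in Lemma~\ref{lem:nonzero}, and let $F_j$ be the closure in $\M$ of $\{i_1,\dots,i_j\}$. Then $F_j\cap Z=\{i_1,\dots,i_j\}$ for $j<r$. So the image of $u_\F$ in $Q/P^\perp_{E\setminus Z}=Q(W|Z)$ is a nonzero multiple of $\varphi_rg_I$, which is nonzero by the lemma.
\end{proof}

\begin{example}
Every interval with $\rho\geq2$ can contribute at once. Start with a loopless realization over an infinite field. For each nonempty cyclic flat $Y$, adjoin $\rk Y+2$ general linear combinations of $\{f_i:i\in Y\}$. Placing an element freely on a cyclic flat does not change the lattice of cyclic flats or their ranks. Each minor $(\M|Y)/X$ now has a spanning restriction $U_{\rho,\rho+2}$. So $\frp_{[X,Y]}$ is associated if and only if $\rk Y-\rk X\neq1$.
\end{example}

\subsection{Line arrangements}\label{ss:lines}

For a simple matroid of rank $3$, Proposition~\ref{prop:box} gives $\Gamma=\Gamma_{(\cdot,1)}\oplus\Gamma_{(\cdot,2)}$. We examine the two summands in turn. Write $\tau_d=\tau_d(W)=\dim T_d$.

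Several parts of the next lemma are familiar in other language. Part (b) is the usual duality for the logarithmic bundle, the last claim of (c) is Falk's line-closure criterion for formality \cite{Fal02}, and the generator in (d) comes from Terao's polynomial $B$ (see \cite[Ch.~4]{OT92}).

\begin{lemma}\label{lem:T}
Let $\M$ be simple of rank $3$.
\begin{enumerate}
\item $\Gamma_{(\cdot,1)}=T_{>0}$. This also holds for simple matroids of rank $2$.
\item $\tau_d=\tau_{n-4-d}$ for all $d\in\mathbb{Z}$.
\item The class of $(h_i)$ in \eqref{eq:N} lies in $T$ if and only if, for each line $L$ of $\M$, some $\theta_L\in\der(R)$ satisfies $h_i\equiv\theta_L(f_i)\bmod f_i$ for all $i\in L$. In particular, $\tau_0=0$ if $E$ can be obtained from three elements by repeatedly adjoining the line through two elements.
\item If $e$ lies on exactly $m$ lines, then $T\cap Rg_e$ is generated by one element, possibly zero, of degree $n-1-m$.
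\end{enumerate}
\end{lemma}
\begin{proof}
(a) The inclusion $\subseteq$ is clear. Let $u\in T_{>0}$. An associated prime of $Su$ contains $P_E$, so by Theorem~\ref{thm:main} it is some $\frp_{[X,E]}$. If $X\neq\emptyset$, then $\rk X\geq2$, so $\rho\le1$ and therefore $X=E$. But $Q$ localized at $\frp_{[E,E]}=P_E$ is a field, in which $u$ vanishes. So $X=\emptyset$, and $u\in\Gamma$.

For the other parts, let $N^L=N/\sum_{i\notin L}Rg_i$ for each line $L$. By \eqref{eq:minor}, $N^L=N(W|L)[t]$. This module has no $P_E$-torsion, and by Lemma~\ref{lem:U2m} it defines a sheaf of length $\binom{|L|-1}{2}$ at one point of $\mathbb{P}W$. The map $N\to\bigoplus_LN^L$ is an isomorphism on $\mathbb{P}W$, as one sees by localizing. Its kernel is therefore $T$.

(b) Let $D$ be the kernel of the presentation $R(-1)^{n-1}\to R^{n-3}$ of $N$, and let $\mathcal{E}$ be the associated sheaf on $\mathbb{P}W$. It is reflexive of rank $2$, hence locally free, with determinant $\mathcal{O}(1-n)$. We have $T_d\cong H^2_{P_E}(D)_d\cong H^1(\mathcal{E}(d))$. Now apply Serre duality, using $\mathcal{E}^\vee\cong\mathcal{E}(n-1)$.

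(c) The stated condition says that the class vanishes in each $N^L$. In degree $0$, we may subtract a constant derivation so that $h$ vanishes on the three given elements. If $h$ vanishes on two elements of a line, the condition forces it to vanish on the whole line.

(d) We may assume that $e$ is not a coloop. Write $Rg_e\cong\bar R/J$, where $\bar R=R/(f_e)$. Since $N/Rg_e=N(W\setminus e)$, the Hilbert polynomial of $\bar R/J$ is the constant
\[
\sum_{L\ni e}\left[\binom{|L|-1}{2}-\binom{|L|-2}{2}\right]=\sum_{L\ni e}(|L|-2)=n-1-m .
\]
As $\bar R$ has two variables, the saturation of $J$ is generated by one form of this degree.
\end{proof}

\begin{lemma}\label{lem:pencil}
Let $\M$ be simple of rank $3$, and let $L_1,\dots,L_m$ be the lines through $e$. Then $\Gamma_{(\cdot,2)}\cap g_eQ$ is zero if $m\le3$. If $m=4$, it is spanned by $u_\F$, where $F_1=\{e\}$ and $F_2=L_1$.
\end{lemma}
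\begin{proof}
Rescale so that $f_i\equiv\ell_j\bmod f_e$ for all $i\in L_j\setminus e$. Then $W/e$ is obtained by parallel extensions from a realization $W_0$ of $U_{2,m}$, whose forms are the $\ell_j$ and whose dual forms are $\delta_j=\sum_{i\in L_j\setminus e}g_i$. Let $L_j'$ consist of all but one element of $L_j\setminus e$. By \S\ref{ss:minors},
\[
N(W/e)=N(W_0)\oplus\bigoplus_{j=1}^m\ \bigoplus_{i\in L'_j}g_i\cdot R/P_{L_j} .
\]
Let $g_eh\in\Gamma_{(a,2)}$, with $h\in N(W/e)_a$ and $a\geq1$. This element is nilpotent. If $|L_j|\geq3$, it therefore vanishes in the domain $S/\frp_{[L_j,L_j]}$. That domain is the polynomial ring over $R/P_{L_j}$ in the variables $g_i$ with $i\in L_j'$. In it, all the $\delta$'s vanish and $g_e$ does not. So the components of $h$ indexed by $L'_j$ are zero.

It follows that $h\in N(W_0)_a$. By Lemma~\ref{lem:U2m}, this space is zero unless $m=4$ and $a=1$. In that case it is spanned by $\delta_1\ell_2$, by Lemma~\ref{lem:nonzero}(a), and $g_e\delta_1\ell_2=u_\F$.
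\end{proof}

\subsection{Matroids of rank at most three}\label{ss:rank3}

We use the names from \cite{Oxl11}. The whirl $\mathcal{W}^3$ has six elements and three three-point lines; its \emph{spokes} lie on two of these lines, and its \emph{rim elements} on one. The Fano and non-Fano matroids are $F_7$ and $F_7^-$. The matroid $O_7$ is obtained from $\M(K_4)$ by placing a fourth point freely on a three-point line.

\begin{lemma}\label{lem:list}
Let $\M$ be simple of rank $3$, with no restriction isomorphic to $U_{3,5}$ or $R_6$. Then either some line misses at most two elements, or $\M$ is one of $\mathcal{W}^3$, $\M(K_4)$, $O_7$, $F_7$, $F_7^-$. In each case, some element lies on at most three lines.
\end{lemma}
\begin{proof}
Let $L$ be a longest line, and suppose that $X=E\setminus L$ has at least three elements. Then $|L|\geq3$, since $U_{3,5}$ is excluded. If a line $L'$ contained three elements of $X$, then $|L\setminus L'|\geq3$ by the choice of $L$, and we would find $R_6$. So no three elements of $X$ are collinear, and hence $|X|\le4$.

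Colour an edge $xx'$ of the complete graph on $X$ by $p\in L$ if $x,x',p$ are collinear. Some edges may be uncoloured, and adjacent edges cannot share a colour. Each triangle misses at most one colour, since otherwise we find $U_{3,5}$. If $|X|=3$, this leaves $\mathcal{W}^3$, $\M(K_4)$ and $O_7$.

If $|X|=4$, then every colour is used, again because of $U_{3,5}$. Opposite edges cannot have different colours, because of $R_6$. So $|L|=3$ and at most one edge is uncoloured, which gives $F_7$ or $F_7^-$.

For the last claim, take an element of $L$ in the first case, and inspect the five remaining matroids.
\end{proof}

\begin{theorem}\label{thm:rank3}
Let $W$ realize a nonempty matroid $\M$ of rank $r\le3$, over any field. Then $\Gamma(W)\ne0$ if and only if $\M$ is loopless and one of the following holds.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item $r=2$, and $\M$ has at least four points.
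\item $r=3$, and $\M$ has a restriction isomorphic to $U_{3,5}$ or $R_6$.
\item The simplification of $\M$ is $\mathcal{W}^3$, and no rim element has a parallel copy.
\item $\M$ is a series extension of a matroid of type (1), at an element with no parallel copy.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume that $\M$ is loopless and, by Proposition~\ref{prop:box}, that $r\geq2$. Let $\bar W$ realize the simplification $\bar\M$, and let $I$ be the set of its elements that have a parallel copy in $\M$. By Lemma~\ref{lem:ext},
\begin{equation}\label{eq:par}
\Gamma(W)=\Gamma(\bar W)\cap\bigcap_{i\in I}f_iQ(\bar W).
\end{equation}
Conditions (1) and (2) are sufficient by Theorem~\ref{thm:restr}. If $r=2$ and (1) fails, then $\bar\M$ has corank at most $1$, so $\Gamma(\bar W)=0$.

Now let $r=3$, and suppose that (2) fails. We first show that $\Gamma(\bar W)_{(\cdot,2)}=0$, by induction on the number of elements. This is clear if there is a coloop. Otherwise, choose $e$ on at most three lines. By Lemma~\ref{lem:pencil}, $\Gamma(\bar W)_{(\cdot,2)}$ injects into $\Gamma(\bar W\setminus e)_{(\cdot,2)}$, which is zero by induction. Hence $\Gamma(\bar W)=T(\bar W)_{>0}$. We now go through the cases of Lemma~\ref{lem:list}.

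\emph{The matroids $\M(K_4)$, $O_7$, $F_7$ and $F_7^-$.} A realization of $\M(K_4)$ is supersolvable, so it is free with exponents $(1,2,3)$. Each of the others adds one hyperplane, and the restriction to that hyperplane has exponents $(1,2)$ or $(1,3)$. They are free by Terao's addition theorem \cite[\S4.3]{OT92}. So $T(\bar W)=0$ by \eqref{eq:four}, and $\Gamma(W)=0$.

\emph{The whirl.} Applying Lemma~\ref{lem:T}(c) to the spokes gives $\tau_0=0$. By part (b), $\Gamma(\bar W)=T_1$. We have $\dim N_1\geq9-5$, and each three-point line imposes one linear condition, so $T_1\neq0$.

If $e$ is a spoke, then $\bar\M/e$ has three points. So $\Gamma(\bar W/e)=0$, and $T_1\subseteq f_eQ(\bar W)$. If $e$ is a rim element, suppose that $f_eh\in T_1$ with $h\in R^\perp_1$. Then $h$ vanishes on the two vectors of $\bar W^\perp$ supported on the three-point lines avoiding $e$. These span the hyperplane $g_e=0$, so $h\in\kk g_e$ and $f_eh=0$. By \eqref{eq:par}, $\Gamma(W)\ne0$ exactly when (3) holds.

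\emph{A line misses at most two elements.} If $\bar\M$ has a coloop, then $\Gamma(W)=0$. Otherwise the two missing elements $e,e'$ form a series pair, and $\bar W$ is the series extension of $W_1=\bar W/e'$ at $e$. By Lemma~\ref{lem:ext},
\[
\Gamma(\bar W)=\Gamma(W_1)\cap g_eQ(W_1).
\]
This lies in degree zero with respect to the new variable $f_{e'}$. So $\Gamma(W)=0$ if $e'\in I$, and by symmetry also if $e\in I$. If $e$ has a parallel copy in $W_1$, then $\Gamma(W_1)$ lies in degree zero with respect to the variable $g_e$, and so $\Gamma(\bar W)=0$.

In the remaining case, $W_1$ realizes some $U_{2,m}$ and $e,e'\notin I$. If $m\le3$, then $\Gamma(W_1)=0$. If $m\geq4$, which is condition (4), choose a nonzero $u\in Q(W_1)_{(m-3,1)}$ by Lemma~\ref{lem:U2m}. It lies in $\Gamma(W_1)$ by Lemma~\ref{lem:T}(a). The rings of $U_{2,m-1}$ and $U_{1,m-1}$ vanish in this bidegree, so $u$ lies in $g_eQ(W_1)$ and in every $f_iQ(W_1)$. By \eqref{eq:par}, $u\in\Gamma(W)$.
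\end{proof}

\begin{corollary}\label{cor:rank3}
If $\min(r,n-r)\le3$, then the associated primes of $S/\fra$ are determined by $\M$, independently of the field and the realization. If $\M$ is moreover binary, then $\fra$ is radical.
\end{corollary}
\begin{proof}
By duality we may assume $r\le3$. Apply Theorem~\ref{thm:rank3} to each minor in Theorem~\ref{thm:main}. For the second claim, note that each of (1)--(4) gives a $U_{2,4}$ minor.
\end{proof}

\begin{example}
The seven lines of \cite[Ex.~3.2.8]{DSt21} have cyclic flats $\emptyset$, $1246$, $1357$ and $E$. The two middle flats are of type (1), and deleting the element $1$ leaves $R_6$. So the embedded primes belong to the intervals $[\emptyset,1246]$, $[\emptyset,1357]$ and $[\emptyset,E]$. This agrees with the computer calculation reported there, and it explains the value $\pdim S/\fra=7$.
\end{example}

\section{Dependence on the realization}\label{sec:dep}

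We now show that Corollary~\ref{cor:rank3} does not extend to higher rank. In \S\ref{ss:graphs} we vary the field, and in \S\ref{ss:fixed} we keep it fixed. The slice is treated in \S\ref{ss:slice}.

\subsection{Graphic matroids}\label{ss:graphs}

Let $G$ be a connected simple graph, and write $Q(G)$ for the ring of the standard realization of $\M(G)$. Its forms are the differences $f_{uv}=z_u-z_v$ of vertex potentials. Its dual forms are the coordinates $g_{uv}=-g_{vu}$ of a flow, subject to $\sum_vg_{uv}=0$. In $Q(G)$, set
\[
\{g_{uv},g_{u'v'}\}=(z_u-z_{u'})\,g_{uv}\,g_{u'v'} .
\]
We may replace $z_u$ by $z_v$ here, or $z_{u'}$ by $z_{v'}$, and the expression respects the flow relations. So the bracket extends to a skew-symmetric bilinear map on $R^\perp_1$, and it vanishes on any two edges with a common vertex. Forms with this vanishing property are studied as \emph{$2$-cycles} in \cite{HNT17}, and that theory suggested the examples below.

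\begin{lemma}\label{lem:cubic}
Let $G$ be $3$-connected, let $v$ be a vertex with exactly three edges $e,e',e''$, and put $\kappa=f_eg_{e'}$. Then $g_e$, $f_{e'}$ and $f_{e''}$ kill $\kappa$ in $Q(G)$. Suppose that $Q(G/e)$ and $Q(G-v)$ are reduced. Suppose also that $J\supseteq\fra$ is a radical ideal such that $J\kappa\subseteq\fra$ and $\kappa$ is a nonzerodivisor on $S/J$. Then $Q(G)$ is reduced.
\end{lemma}
\begin{proof}
The first claim follows from the flow relation at $v$. Since $Q(G/e)$ is reduced, a nilpotent element has the form $f_eh$. The ring $Q(G)/(g_e,g_{e'})=Q(G-v)[f_e]$ is reduced, so $h\in(g_e,g_{e'})$. Our element therefore has the form $\kappa h'$. It vanishes in $S/J$, so $h'\in J$ and $\kappa h'=0$.
\end{proof}

\begin{theorem}\label{thm:K33}
The ideal of pairs of $\M(K_{3,3})$, or equivalently of its rank-$4$ dual, is radical if $\operatorname{char}\kk\ne2$. In characteristic $2$, it has $\frm$ as an embedded prime.
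\end{theorem}
\begin{proof}
We first show that $Q(G)$ is reduced for the wheel $G$ with hub $0$ and rim $1,2,3,4$. Take $v=4$, $e=43$ and $e'=41$, and normalize $z_0=0$. The rings $Q(G/e)$ and $Q(G-v)$ are reduced by Corollary~\ref{cor:rank3}. By the flow relations at $3$ and at $4$,
\[
\kappa g_{32}=\{g_{41},g_{32}\}=-\{g_{41},g_{30}\}=\{g_{43}+g_{40},g_{30}\}=0 .
\]
So $J=\fra+(g_{43},g_{32},z_1,z_4)$ kills $\kappa$. We have $S/J=\kk[z_2,z_3,g_{41},g_{12}]/(z_2g_{12})$, in which $\kappa=-z_3g_{41}$. Lemma~\ref{lem:cubic} applies.

Now let $G=K_{3,3}$, and denote both the vertices and their potentials by $a_i$ and $b_j$. Let $g_{ij}$ be the flow from $a_i$ to $b_j$, so that $(g_{ij})$ has zero row and column sums. For $i\neq k$ and $j\neq l$, the bracket $\{g_{ij},g_{kl}\}$ changes sign when $i$ or $k$ is replaced by the third row index. The same holds for column indices. Six such replacements turn it into $\{g_{kl},g_{ij}\}$. By skew-symmetry, $2\{g_{ij},g_{kl}\}=0$.

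Suppose that $\operatorname{char}\kk\ne2$. Take $v=a_3$, $e=a_3b_3$ and $e'=a_3b_1$, and normalize $a_3=0$. Then $G/e$ is the wheel above, and $G-v$ has corank $2$, so both rings are reduced. We have $\kappa g_{13}=\{g_{31},g_{13}\}=0$. Also $(a_1-b_1)(a_2-b_1)$ kills $g_{31}=-g_{11}-g_{21}$. So $J=\fra+(g_{33},g_{13},b_1,b_2,a_1a_2)$ kills $\kappa$, and
\[
S/J=\kk[a_1,a_2,b_3,g_{11},g_{21}]/(a_1a_2,\ a_1g_{11},\ a_2g_{21}).
\]
This ring is reduced, and $\kappa=b_3(g_{11}+g_{21})$ lies in none of its minimal primes $(a_1,a_2)$, $(a_1,g_{21})$, $(a_2,g_{11})$. By Lemma~\ref{lem:cubic}, $Q(G)$ is reduced.

Suppose that $\operatorname{char}\kk=2$; we may assume that $\kk$ is algebraically closed. The space $\fra_{(1,2)}$ is the image of the map $(c_e)\mapsto\sum c_ef_eg_e$ on the $36$-dimensional space $(R_1^\perp)^9$. The kernel contains the $4$-dimensional space of constant tuples. It also contains the tuple $(g_e)$, because $\sum_ef_eg_e^2=\sum_uz_u(\sum_vg_{uv})^2=0$; this is the Frobenius derivation (compare \cite{Zie90}). Hence $\dim Q_{(1,2)}\geq50-31=19$.

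On the other hand, consider a point of $V(\fra)$ whose flow is nonzero. The support of the flow is connected, because $G$ has no two disjoint cycles, and the potential is constant on it. So, up to a constant, the potential is a linear combination of the indicator functions $1_v$ of vertices outside the support. Therefore a form of bidegree $(1,2)$ lies in $\sqrt\fra$ as soon as it vanishes on the six subspaces $\kk1_v\times\{\text{flows on }G-v\}$. Each of these imposes three conditions, so $\dim(S/\sqrt\fra)_{(1,2)}\le18$.

Thus $\fra$ is not radical. Every interval other than $[\emptyset,E]$ gives a binary minor of corank at most $3$, so the embedded prime is $\frm$.
\end{proof}

\begin{remark}
The dual of $\M(K_{3,3})$ is the matroid of \cite[Ex.~2.4.3]{DSt21}, where a computer calculation found no embedded primes. For $K_{3,4}$, the two dimension counts above give $126-66=60$ and $3\cdot6+4\cdot10=58$, without using the Frobenius derivation. So a graphic matroid can have embedded primes over every field.
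\end{remark}

\subsection{Realizations over a fixed field}\label{ss:fixed}

Let $\kk$ be infinite. Take the affine points $p_1=(0,0)$, $p_2=(1,1)$ and $p_3=(a,b)$, write $p_k=(a_k,b_k)$, and consider the eleven forms
\[
z,\qquad x-a_kz,\qquad y-b_kz,\qquad x+cy-(a_k+cb_k)z\quad(k=1,2,3),\qquad x+y-z .
\]
Let $e$ and $e'$ be the elements with $f_e=z$ and $f_{e'}=x+cy$. Four lines $L_1,\dots,L_4$ of the matroid pass through $e$. The forms in $L_j\setminus e$ are congruent modulo $z$ to $\ell_j$, where $(\ell_1,\dots,\ell_4)=(x,\,y,\,x+cy,\,x+y)$. There are also five three-element lines, given by the triple points $p_1,p_2,p_3,(0,1),(1,0)$.

Let $\Wsp$ be the realization with $a,c$ general and $b=a$, so that the $p_k$ are collinear. Let $\Wgen$ be the realization with $a,b,c$ general. For $b=a$, a further dependent triple would require one of the equations
\begin{gather*}
a_i+ca_j=(1+c)a_k\ \ (i,j,k\text{ not all equal}),\qquad a_i+a_j=1\ \ (\{i,j\}\ne\{1,2\}),\\
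a_i+c(1-a_i)=(1+c)a_k,\qquad (1-a_i)+ca_i=(1+c)a_k .
\end{gather*}
None of these holds identically in $a$ and $c$. So $\Wsp$ has no further dependent triples, and hence neither does $\Wgen$. They realize the same simple matroid $\M$. In characteristic $0$, one may take $(a,b,c)=(4,4,2)$ and $(4,5,2)$.

\begin{proposition}\label{prop:pair}
\hfill
\begin{enumerate}
\item For $\Wsp$, the space $\Gamma_{(6,1)}=T_6$ is nonzero and lies in $Rg_e\cap Rg_{e'}$.
\item For $\Wgen$, we have $T\cap Rg_e=0$ and $\Gamma\cap g_eQ\cap g_{e'}Q=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
We begin by computing $T_1$ from Lemma~\ref{lem:T}(c). Let $(h_i)$ represent an element of $T_1$. After subtracting a derivation, we may assume $h_e=0$. Choose the derivations $\theta_{L_j}$ with linear coefficients. Then $\theta_{L_j}(z)\in\kk z$, and by subtracting a multiple of the Euler derivation we may assume $\theta_{L_j}(z)=0$. Now $h_i\equiv\psi_j$ for all $i\in L_j\setminus e$, where $\psi_j=\theta_{L_j}(\ell_j)$. Subtracting $\psi_1\partial_x+\psi_2\partial_y$ from $(h_i)$, we may also assume $\psi_1=\psi_2=0$.

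The conditions at the five triple points then say that $\psi_3$ vanishes at $p_1,p_2,p_3$, and that $\psi_4$ vanishes at $(0,1)$ and $(1,0)$. So $\psi_4$ is a multiple of $x+y-z$, and it contributes nothing. For $\Wgen$ we get $\psi_3=0$, and hence $\tau_1=0$.

For $\Wsp$, take $\psi_3=x-y$ and the other $\psi_j$ equal to zero. This satisfies all the conditions, so it defines an element of $T_1$. Suppose that it came from a derivation $\theta$ with linear coefficients. Then $z,\ x,\ x-z,\ y,\ y-z$ would all be eigenvectors of $\theta$, so $\theta$ would be a multiple of the Euler derivation. This is impossible, since $x-y\notin(x+cy)$. Hence $\tau_1>0$.

Since $n=11$, Lemma~\ref{lem:T}(b) gives $\tau_6=\tau_1$.

(a) We have $T_6\neq0$, and $T_6=\Gamma_{(6,1)}$ by Lemma~\ref{lem:T}(a). Let $W'$ be $\Wsp\setminus e$ or $\Wsp\setminus e'$. Starting from $x$, $x-z$ and $y$ and adjoining lines, we reach $x+y-z$ and $y-z$, then the rest of $L_1$ and $L_2$, and finally the rest of $L_3$. So $\tau_0(W')=0$ by Lemma~\ref{lem:T}(c). As $W'$ has ten elements, $\tau_6(W')=0$. Therefore $T_6$ maps to zero in both $N/Rg_e$ and $N/Rg_{e'}$.

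(b) By Lemma~\ref{lem:T}(d), $T\cap Rg_e$ is generated in degree $11-1-4=6$, so it is zero. By Lemma~\ref{lem:pencil}, $\Gamma\cap g_eQ$ is then spanned by $u_\F$, where $F_1=\{e\}$ and $F_2=L_1$. The forms
\[
z,\qquad x,\qquad y,\qquad x+cy-(1+c)z,\qquad x+y-z
\]
give a restriction $\M|Z\cong U_{3,5}$ with $e'\notin Z$, and the first two of them span $\F$. As in the proof of Theorem~\ref{thm:restr}, $u_\F$ has nonzero image in $Q(\Wgen|Z)$. Since $g_{e'}$ maps to zero there, $u_\F\notin g_{e'}Q$.
\end{proof}

\begin{theorem}\label{thm:fixed}
For every infinite field $\kk$ and every $r\geq5$, there is a simple matroid of rank $r$ on $r+8$ elements with two realizations over $\kk$ such that $\frm$ is an embedded prime of the ideal of pairs of one, but is not associated to that of the other.
\end{theorem}
\begin{proof}
Apply one series extension at $e'$ and $r-4$ series extensions at $e$, to both $\Wsp$ and $\Wgen$. The results realize the same matroid. By Lemma~\ref{lem:ext}, the new module $\Gamma$ is $\Gamma\cap g_eQ\cap g_{e'}Q$ in each case. Now use Proposition~\ref{prop:pair}.
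\end{proof}

\subsection{Applications to logarithmic derivations}\label{ss:slice}

We end by returning to \cite[Question~3.2.16]{DSt21}.

\begin{theorem}\label{thm:slice}
Let $W$ realize a loopless matroid.
\begin{enumerate}
\item The associated primes of $(S/\fra)_{(\cdot,1)}$ are the $P_Y$ for which $Y$ is a flat with $T(W|Y)\ne0$. For $\rk Y\geq3$, this means that the arrangement $\A_Y$ of $W|Y$ has $\pdim\der(\A_Y)=\rk Y-2$.
\item Over every infinite field and in every rank $r\geq4$, the embedded primes of $(S/\fra)_{(\cdot,1)}$ are not determined by the matroid.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Let $P\subset R$ be prime, and put $Y=\{i:f_i\in P\}$. By \eqref{eq:minor}, $N_P$ is a localization of $N(W|Y)[t_1,\dots,t_{r-\rk Y}]$. Argue as in Theorem~\ref{thm:main}(a), and then use \eqref{eq:four}.

(b) Apply $r-3$ series extensions at $e$ to $\Wsp$ and $\Wgen$. By Lemma~\ref{lem:ext}, the new module $T$ is $T\cap Rg_e$. By Proposition~\ref{prop:pair}, the homogeneous maximal ideal is associated to the first slice but not to the second. It is not a minimal prime, since the triple at $p_1$ is still a flat and gives a smaller associated prime by (a).
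\end{proof}

For a simple matroid of rank $3$, part (a) says that $P_E$ is associated if and only if $\A$ is not free. An example like (b) in that rank would therefore contradict Terao's conjecture over the same field. By contrast, the associated primes of $\fra$ itself are combinatorial in rank $3$, by Corollary~\ref{cor:rank3}.

\begin{corollary}
The two arrangements of twelve hyperplanes in $\mathbb{C}^4$ defined by
\begin{multline*}
w(z-w)\,x(x-z)(x-4z)\,y(y-z)(y-bz)\\
\cdot(x+2y)(x+2y-3z)\bigl(x+2y-(4+2b)z\bigr)(x+y-z),\qquad b\in\{4,5\},
\end{multline*}
have the same matroid. For $b=4$ we have $\pdim\der(\A)=2$, and for $b=5$ we have $\pdim\der(\A)=1$.
\end{corollary}
\begin{proof}
These are the arrangements of Theorem~\ref{thm:slice}(b) with $r=4$. By \eqref{eq:four}, the projective dimension is $2$ for $b=4$ and at most $1$ for $b=5$. Neither is free: the flat formed by the first five factors is a series extension of $U_{2,4}$, and it has $T\neq0$ by the last case in the proof of Theorem~\ref{thm:rank3}.
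\end{proof}

Kung and Schenck \cite{KS06} raised the possibility that $\pdim\der(\A)$ depends only on the matroid. See Abe \cite{Abe20} for classes in which it does, and for a related example credited there to DiPasquale; we obtain the corollary as a by-product and claim no priority for it. Series extensions of line arrangements also appear in \cite[\S4]{DP26a}, where they give pairs with different Betti numbers but equal projective dimension.

The following questions remain open.

\begin{question}
\hfill
\begin{enumerate}
\item Over a fixed field, does a matroid of rank $4$ determine the associated primes of $\fra$?
\item Which graphs have a radical ideal of pairs? Do all planar graphs?
\end{enumerate}
\end{question}

\begin{thebibliography}{HNT17}

\bibitem[Abe20]{Abe20} T.~Abe, \emph{Projective dimensions of hyperplane arrangements}, arXiv:2009.04101.

\bibitem[CH03]{CH03} A.~Conca and J.~Herzog, \emph{Castelnuovo--Mumford regularity of products of ideals}, Collect. Math. \textbf{54} (2003), 137--152.

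\bibitem[DSt21]{DSt21} G.~Denham and A.~Steiner, \emph{Geometry of logarithmic derivations of hyperplane arrangements}, arXiv:2112.13462.

\bibitem[DS04]{DS04} H.~Derksen and J.~Sidman, \emph{Castelnuovo--Mumford regularity by approximation}, Adv. Math. \textbf{188} (2004), 104--123.

\bibitem[DP26a]{DP26a} A.~Dimca and P.~Pokora, \emph{On the Jacobian algebras of Ziegler pairs of plane arrangements}, arXiv:2604.25637.

\bibitem[DP26b]{DP26b} A.~Dimca and P.~Pokora, \emph{A nine-line counterexample to a conjecture on the minimal degree of Jacobian relations}, arXiv:2607.01985.

\bibitem[Fal02]{Fal02} M.~Falk, \emph{Line-closed matroids, quadratic algebras, and formal arrangements}, Adv. in Appl. Math. \textbf{28} (2002), 250--271.

\bibitem[HNT17]{HNT17} H.~van der Holst, S.~Norin and R.~Thomas, \emph{Decomposing $2$-cycles of graphs}, preprint, 2017.

\bibitem[KS06]{KS06} J.~P.~S. Kung and H.~Schenck, \emph{Derivation modules of orthogonal duals of hyperplane arrangements}, J. Algebraic Combin. \textbf{24} (2006), 253--262.

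\bibitem[OT92]{OT92} P.~Orlik and H.~Terao, \emph{Arrangements of hyperplanes}, Grundlehren Math. Wiss. 300, Springer, 1992.

\bibitem[Oxl11]{Oxl11} J.~Oxley, \emph{Matroid theory}, 2nd ed., Oxford University Press, 2011.

\bibitem[Sai19]{Sai19} M.~Saito, \emph{Degeneration of pole order spectral sequences for hyperplane arrangements of $4$ variables}, arXiv:1902.03838.

\bibitem[Tsu26]{Tsu26} S.~Tsujie, \emph{A counterexample to Terao's conjecture for free hyperplane arrangements over $\mathbb{F}_{121}$}, arXiv:2611.35004.

\bibitem[Zie89]{Zie89} G.~M. Ziegler, \emph{Combinatorial construction of logarithmic differential forms}, Adv. Math. \textbf{76} (1989), 116--154.

\bibitem[Zie90]{Zie90} G.~M. Ziegler, \emph{Matroid representations and free arrangements}, Trans. Amer. Math. Soc. \textbf{320} (1990), 525--541.

\end{thebibliography}
\end{document}
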